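\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prob}[theor]{Problem}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tD}{{}^{3}D_{4}}

\title[Restrictions of representations of $\tD(q)$]
{A Short Proof that Cross Characteristic Representations of $\tD(q)$
Reduce on Proper Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nguyen and Tiep that no nontrivial
absolutely irreducible representation of $\tD(q)$, in characteristic not
dividing $q$, stays absolutely irreducible on a proper subgroup. Linear algebra
with root subgroups replaces block theory and character tables.
\end{abstract}

\maketitle

\section{Introduction}

Many questions on finite primitive permutation groups lead to the maximal
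subgroups of the finite classical groups. By Aschbacher's theorem \cite{A}, such
a subgroup either lies in one of several geometric families or is, modulo
scalars, an almost simple group acting absolutely irreducibly. Deciding when one
group of the second kind is contained in another raises the following problem;
see \cite{KL}.

\begin{prob}
For each finite group that is almost simple modulo its center, find the
irreducible representations of degree greater than one, over an algebraically
closed field, that stay irreducible on a proper subgroup, and find those
subgroups.
\end{prob}

Among the groups of Lie type in cross characteristic, type $A$ was treated by
Kleshchev and Tiep \cite{KT}, the types $G_2$, ${}^2B_2$ and ${}^2G_2$ by Nguyen
\cite{N}, and type ${}^2F_4$ by Himstedt, Nguyen and Tiep \cite{HNT}. For the
triality groups, the answer is the following theorem of Nguyen and Tiep
\cite{NT}, who attribute the complex case to Saxl.

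\begin{theor}\label{main}
Let $q$ be a power of a prime $p$, let $G=\tD(q)$, and let $\FF$ be an
algebraically closed field of characteristic $\ell\neq p$, possibly zero. If $V$
is an irreducible $\FF G$-module with $\dim V>1$, then $V|_H$ is reducible for
every proper subgroup $H$ of $G$.
\end{theor}

The proof in \cite{NT}, the only one we know of, reduces to four maximal
subgroups by means of Kleidman's classification \cite{K} and the degree bound of
\cite{MMT}. For $G_2(q)$ it uses Lusztig series of blocks, the character degrees
of $G$, and results on decomposition matrices and basic sets. For the two
parabolic subgroups it uses a theorem of Tiep \cite{T} and Himstedt's character
tables \cite{H1,H2}, supplemented by computer calculations.

We keep this division into cases, but change the two hard arguments. Both
parabolic subgroups are excluded at once, because a cubic form in four variables
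over $\FF_q$ has a nontrivial zero. For $G_2(q)$, the Bruhat decomposition shows
that one matrix coefficient of $V$ is invariant under triality, and this
suffices. Besides Kleidman's list, the standard structure of $G$ and basic
representation theory, we quote only Chevalley's theorem on forms and the fact
that the irreducible characters of $SL_2(r)$ have degree at most $r+1$.

Several ideas are borrowed. The count in Lemma \ref{count} follows the method of
Landazuri and Seitz \cite{LS}. The aim of proving invariance under triality
comes from \cite{NT}. So does the argument for the subfield subgroup (Theorem
\ref{sub} and a form of Lemma \ref{small}(ii)), which we reprove without Schur
multipliers or \cite{MMT}. Evaluating a matrix coefficient on Bruhat cells is a
device familiar from the Gelfand--Graev representation \cite[\S14]{St}. The
description of the long-root parabolic subgroup by twisted cubic forms is
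standard in the theory of the minimal representation of $D_4$; see \cite{Ka,GS}.

\section{Basic reduction}

Throughout, $G$, $\FF$ and $V$ are as in Theorem \ref{main}. Since $G$ is simple,
$V$ is faithful. We write $V^X$ for the fixed space of a subgroup $X$.
Characters of abelian $p$-groups are homomorphisms to $\FF^\times$.

The relative root system of $G$ has type $G_2$. Number its roots cyclically by
$i\in\ZZ/12\ZZ$, with the long roots even. The root subgroup $X_i$ consists of
elements $x_i(t)$, where $t\in\FF_q$ for $i$ even and $t\in\FF_{q^3}$ for $i$
odd. In terms of the simple roots of $D_4$, with $\alpha_2$ the central node, we
take
\[
x_{-2}(t)=x_{\alpha_2}(t),\qquad
x_3(t)=x_{\alpha_1}(t)\,x_{\alpha_3}(t^q)\,x_{\alpha_4}(t^{q^2}),
\]
and parametrize $X_{-1}$, $X_1$, $X_5$ by their coordinates at
$\alpha_1+\alpha_2$, $\alpha_2+\alpha_3+\alpha_4$, $-\alpha_1-\alpha_2$. The
Cartan subgroup $T$ normalizes each $X_i$. The group $N$ generated by $T$ and the
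elements $n_i=x_i(1)x_{i+6}(-1)x_i(1)$ permutes the $X_i$ by the maps
$i\mapsto 2k\pm i$. Put
\[
Z=X_0,\qquad A=X_0X_2,\qquad U=X_{-2}X_{-1}X_0X_1X_2,\qquad
K=\langle X_3,X_9\rangle .
\]
The following facts are standard consequences of the Chevalley relations of type
$D_4$; see \cite[Chapter 13]{C} or \cite[\S11]{St}.

\begin{enumerate}
\item[(R1)] The only nontrivial commutators between the five factors of $U$ are
\[
[x_{-2}(s),x_2(t)]=x_0(\pm st),\qquad [x_{-1}(s),x_1(t)]=x_0(\pm\Tr(st)),
\]
where $\Tr$ is the trace from $\FF_{q^3}$ to $\FF_q$. In particular $Z$ is the
center of $U$, and $U/Z$ is abelian.

\item[(R2)] The group $K\cong SL_2(q^3)$ normalizes $U$ and centralizes $Z$. Let
$D=\{h(t):t\in\FF_{q^3}^\times\}$ be its diagonal subgroup. Conjugation by $h(t)$
multiplies the parameters of $X_3$, $X_4$, $X_5$ by $t^2$, $t^{1+q+q^2}$,
$t^{q+q^2-1}$, respectively. Moreover $T=(T\cap\langle X_{-2},X_4\rangle)D$.

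\item[(R3)] The group $A$ has $q^3+1$ conjugates under $K$, permuted doubly
transitively: $A$ itself and the $X_3$-conjugates of $X_{-2}Z$. Modulo $Z$, the
element $x_3(s)$ conjugates $x_{-2}(c)$ to
\[
x_{-2}(c)\,x_{-1}(\pm cs)\,x_1(\pm cs^{q+q^2})\,x_2(\pm cs^{1+q+q^2}),
\]
with fixed signs. Absorbing the signs, identify $U/Z$ with the $\FF_q$-space
$\FF_q\oplus\FF_{q^3}\oplus\FF_{q^3}\oplus\FF_q$. Then the $K$-conjugates of
$A/Z$ are the lines spanned by the vectors
\[
w(c,s)=(c^3,\;c^2s,\;cs^{q+q^2},\;s^{1+q+q^2}),\qquad
(0,0)\neq(c,s)\in\FF_q\times\FF_{q^3}.
\]

\item[(R4)] The group $S=X_0X_1\cdots X_5$ is a Sylow $p$-subgroup of $G$, and
$G=SNS$. The subgroup $X_1X_2X_3X_4$ is normal in $S$ with abelian quotient.
Every maximal parabolic subgroup is conjugate to $P=N_G(Z)$ or to $Q=N_G(A)$.
\end{enumerate}

Let $b(X)$ be the largest degree of a complex irreducible character of a finite
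group $X$. Our first lemma is well known.

\begin{lemma}\label{easy}
Every irreducible $\FF X$-module has dimension at most $b(X)$. Moreover
$b(X)^2\le |X:Z(X)|$, and $b(X)\le |X:L|\,b(L)$ for every subgroup $L$ of $X$.
\end{lemma}

For a nontrivial character $\lambda$ of $Z$, let $V_\lambda$ be the
$\lambda$-eigenspace of $Z$ in $V$, and set
\[
Y=(V_\lambda)^{X_1X_2},\qquad m=\dim Y.
\]
As $T$ permutes the nontrivial characters of $Z$ transitively, $V_\lambda\ne0$
and $m$ does not depend on $\lambda$. For $0\neq v\in Y$, let $E_v$ be the
$U$-submodule generated by $v$.

\begin{lemma}\label{count}
{\rm (i)} The module $E_v$ has basis $\{xv: x\in X_{-2}X_{-1}\}$, and
$E_v\cap Y=\FF v$. The $E_v$ are precisely the irreducible $U$-submodules of
$V_\lambda$.

{\rm (ii)} We have $m\ge1$, $\dim V_\lambda=q^4m$, and
\[
\dim V-\dim V^A=q^3(q^2-1)\,m .
\]
\end{lemma}

\begin{proof}
By (R1), $\lambda([x,y])$ is a perfect pairing between the abelian groups
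$X_{-2}X_{-1}$ and $X_1X_2$, both of order $q^4$. Hence $X_{-2}X_{-1}$ permutes
the $q^4$ eigenspaces of $X_1X_2$ in $V_\lambda$ regularly. This gives the first
sentence of (i) and shows that $\dim V_\lambda=q^4m$. It also shows that every
nonzero $U$-submodule of $V_\lambda$ contains a nonzero vector of $Y$, and so
contains some $E_v$. As all the $E_v$ have the same dimension, (i) follows.

Now decompose $V$ under $A=X_0\times X_2$. The characters that are nontrivial on
$X_0$ contribute $(q-1)q^4m$ to $\dim V$. Those among them that are trivial on
$X_2$ contribute $(q-1)q^3m$, since $|X_1|=q^3$. An element of $N$ interchanges
$X_0$ and $X_2$, so the characters that are trivial on $X_0$ and nontrivial on
$X_2$ also contribute $(q-1)q^3m$. Thus $V^A$ has codimension $(q-1)(q^4+q^3)m$.
\end{proof}

The hypothesis on $\dim V$ in the next theorem always holds, as we shall see in
\S4.

\begin{theor}[Reduction Theorem]\label{red}
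Suppose that $\dim V>q^3(q^2-1)$ and that $V|_M$ is irreducible for a maximal
subgroup $M$ of $G$. Then $M$ is conjugate to $P$, to $Q$, to $G_2(q)$, or to
$\tD(q_0)$ with $q=q_0^2$.
\end{theor}

\begin{proof}
Put $d=q^3(q^2-1)$, so that $d\ge24$ and $d>q^4$. By Kleidman's theorem \cite{K},
a maximal subgroup $M$ that is not conjugate to one of the four groups named has
one of the shapes below. In the first case $V|_M$ is reducible by Schur's lemma.
In the others we show that $b(M)\le d$, using Lemma \ref{easy} freely.

\smallskip
$\bullet$ $M=(SL_2(q^3)\circ SL_2(q)).2$ with $q$ odd. This is the centralizer of
an involution, which does not act on $V$ as a scalar.

$\bullet$ $M=PGL_3^{\pm}(q)$, or $M=\tD(q_0)$ with $q=q_0^r$ for a prime $r\ge5$.
Here $|M|<q^8$, since $|\tD(q_0)|<q_0^{28}$. So $b(M)<q^4$.

$\bullet$ $M=(\ZZ_{q^2\pm q+1})^2.SL_2(3)$ or $\ZZ_{q^4-q^2+1}.4$. There is an
abelian subgroup of index at most $24$, so $b(M)\le24$.

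$\bullet$ $M=L_2(q^3)\times L_2(q)$ with $q$ even. The second factor has a cyclic
subgroup of index $q(q-1)$, so $b(M)\le(q^3+1)q(q-1)\le d$.

$\bullet$ $M=(\ZZ_{q^2+\epsilon q+1}\circ SL_3^\epsilon(q)).f.2$, where
$\epsilon=\pm$ and $f=\gcd(3,q^2+\epsilon q+1)$ is the order of the center of
$SL_3^\epsilon(q)$. Then
\[
b(M)\le 2f\,b(SL_3^\epsilon(q))<2\sqrt f\,q^4 .
\]
This is at most $d$ for $q\geq3$ (note that $f=1$ if $q=3$). Let $q=2$. If
$\epsilon=+$, then $f=1$ and $|SL_3(2)|<13^2$, so $b(M)\le24$. If $\epsilon=-$,
then $|M|=2^43^4=36^2$, and the only divisor of $|M|$ strictly between $24$ and
$36$ is $27$. An irreducible character of degree $27$ would stay irreducible on
a subgroup of index $2$, whose order is $648<27^2$. So again $b(M)\le24$.
\end{proof}

\section{Restrictions to $G_2(q)$ and $\tD(\sqrt q)$}

Both of these subgroups have order less than $q^{14}$, so they can act
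irreducibly only if $\dim V<q^7$. We begin by drawing the consequences of this
inequality. Let
\[
C=\{h(t): t^{1+q+q^2}=1\}\le D .
\]
Observe that $Y$ is invariant under $D$. It is also invariant under $X_3$ and
$X_4$. Indeed, $X_0X_1X_2X_3X_4$ is an $N$-conjugate of $U$ with center $X_2$, so
it acts on $V^{X_2}$ as an abelian group, and $Y$ is an eigenspace of $X_0X_1$ in
$V^{X_2}$.

\begin{lemma}\label{small}
Suppose that $\dim V<q^7$. Then, for every nontrivial $\lambda$:

{\rm (i)} $X_3$ acts trivially on $Y$;

{\rm (ii)} every $E_v$ is $K$-invariant;

{\rm (iii)} $D$ acts on $Y$ by scalars, and $C$ acts trivially on $Y$.
\end{lemma}

\begin{proof}
(i) Lemma \ref{count} gives $m<q^4/(q^2-1)$, whence
\[
m\le q^2+1<(q^3-1)/\gcd(2,q-1).
\]
By (R2), the last number is the length of each $D$-orbit of nontrivial
characters of $X_3$. So no such character occurs in $Y$.

(ii) The group $K$ permutes the irreducible $U$-submodules of $V_\lambda$, which
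are the $E_v$. By (i), $X_3$ lies in the kernel of this permutation action. The
conjugates of $X_3$ generate $K$, so the action is trivial.

(iii) By (ii), $D$ preserves $E_v\cap Y=\FF v$ for every $v\in Y\setminus\{0\}$,
so it acts on $Y$ by scalars. Let $c\in C$ act as $\theta$. On the basis $\{xv\}$
of $E_v$, the matrix of $c$ is $\theta$ times a permutation matrix. The
permutation is even because $|C|=q^2+q+1$ is odd. Since $K$ is perfect,
$1=\det(c|_{E_v})=\theta^{q^4}$. But $|C|$ is prime to $q$, so $\theta=1$.
\end{proof}

The subgroup $G_2(q)$ in Theorem \ref{red} is the centralizer of the triality
automorphism $\tau: x_i(t)\mapsto x_i(t^q)$ of $G$.

\begin{theor}\label{g2}
The restriction of $V$ to $H=C_G(\tau)\cong G_2(q)$ is reducible.
\end{theor}

\begin{proof}
Suppose that it is irreducible, so that Lemma \ref{small} applies. Put
$Y_0=Y^{X_4}$.

\smallskip
\emph{Case 1: $Y_0\neq0$.} By Lemma \ref{small}(i), $Y_0$ is the
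$\lambda$-eigenspace of $Z$ in $V^{X_1X_2X_3X_4}$, so it is $S$-invariant by
(R4). Since $D$ acts on $Y_0$ by scalars and $X_5=[X_5,D]$ by (R2), the group
$X_5$ acts trivially on $Y_0$. Choose $0\ne v\in Y_0$. Then $S$ acts on $\FF v$
by a character $\psi$ that is trivial on $X_1,\dots,X_5$. As $\tau$ centralizes
$X_0$, this character is $\tau$-invariant. By Maschke's theorem there is a linear
form $\xi$ on $V$ with $\xi(v)=1$ and $\xi\circ u=\psi(u)\xi$ for all $u\in S$.

The automorphism $\tau$ fixes each $n_i$ and centralizes the long root
subgroups, so $N=(N\cap H)D$ by (R2). Also
$h(t)^\tau=h(t)h(t^{q-1})\in h(t)C$. Hence $n^\tau\in nC$, and so $n^\tau v=nv$,
for all $n\in N$. Writing any $g\in G$ as $unu'$ with $u,u'\in S$ and $n\in N$,
we obtain
\[
\xi(g^\tau v)=\psi(u)\psi(u')\,\xi(nv)=\xi(gv).
\]
Replacing $g$ by $ygz$ with $y,z\in H$ gives
\[
\xi\bigl(y(g^\tau-g)zv\bigr)=0 .
\]
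As $V|_H$ is irreducible, the vectors $zv$ span $V$ and the forms $\xi\circ y$
span $V^*$. Thus $g^\tau$ and $g$ act identically on $V$ for all $g\in G$. This
is absurd, since $V$ is faithful and $\tau\ne1$.

\smallskip
\emph{Case 2: $Y_0=0$.} If $q>2$, then $X_4=[X_4,D]$ by (R2), and so $X_4$ acts
trivially on $Y$. Therefore $q=2$. The involutions in $X_0$ and $X_4$ act on $Y$
as $-1$, while $X_1,X_2,X_3$ act trivially. Applying an element of $N$ that
lowers all indices by $2$, we see that $V^Z$ contains, with multiplicity at least
$m$, the character $\mu$ of $U/Z$ that is trivial on $X_{\pm1}$ and nontrivial on
$X_{\pm2}$. Since $\mu(w(c,s))=-1$ exactly when one of $c,s$ is zero, $\mu$ is
nontrivial on exactly two of the nine lines in (R3). By double transitivity it
has at least $\binom92=36$ conjugates under $K$. Hence
\[
\dim V=\dim V_\lambda+\dim V^Z\ge 16m+36m=52m.
\]
By Lemma \ref{count}, the fixed spaces of $A$ and of its conjugate $X_6X_8$ each
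have codimension $24m$, so they meet nontrivially. These two groups generate
$J=\langle X_i: i\text{ even}\rangle\cong SL_3(2)$, and thus $V^J\ne0$. An
eigenvector of $n_3$ in $V^J$ spans a line invariant under
$J\langle n_3\rangle\cong SL_3(2).2$, a subgroup of index $12096/336=36$ in $H$.
This line generates an $H$-submodule of dimension at most $36<\dim V$, a
contradiction.
\end{proof}

When $q=q_0^2$, the subgroup $\tD(q_0)$ in Theorem \ref{red} is generated by the
$x_i(t)$ with $t\in\FF_{q_0}$ for $i$ even and $t\in\FF_{q_0^3}$ for $i$ odd.

\begin{theor}\label{sub}
If $q=q_0^2$, then the restriction of $V$ to $H=\tD(q_0)$ is reducible.
\end{theor}

\begin{proof}
Suppose that it is irreducible, so that Lemma \ref{small} applies. Put
$U_0=U\cap H$, $Z_0=Z\cap H$ and $K_0=K\cap H\cong SL_2(q_0^3)$. Choose the
nontrivial character $\lambda$ of $Z$ to be trivial on $Z_0$, and let $E$ be one
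of the modules $E_v$. It is irreducible of dimension $q^4=|U:Z|^{1/2}$ over the
$p$-group $U$, so its Brauer character vanishes on $U\setminus Z$. As
$|U_0:Z_0|=q_0^8=q^4$, the space $E^{U_0}$ is a line. By Lemma \ref{small}(ii),
the perfect group $K_0$ preserves this line, and hence acts trivially on it.
So $U_0K_0$ fixes a nonzero vector, whose $H$-orbit spans $V$. Since
$|H|=q_0^{12}(q_0^8+q_0^4+1)(q_0^6-1)(q_0^2-1)$, we get
\[
\dim V\le |H:U_0K_0|=(q-1)(q^4+q^2+1)<q^3(q^2-1),
\]
contrary to Lemma \ref{count}.
\end{proof}

\section{Restrictions to the maximal parabolic subgroups}

We use Chevalley's theorem \cite{Ch}: over a finite field, a homogeneous
polynomial of degree $k\geq1$ in more than $k$ variables has a nontrivial zero.

\begin{lemma}\label{fix}
The space $V^A$ is nonzero.
\end{lemma}

\begin{proof}
The nonzero space $Y$ is fixed by $X_2$, which is conjugate to $Z$. So
$V^Z\neq0$, and the abelian group $U/Z$ has an eigenvector $v$ in $V^Z$. The
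character of $U/Z$ afforded by $v$ can be written as $\theta\circ\phi$, where
$\theta$ is a nontrivial additive character of $\FF_q$ and $\phi$ is an
$\FF_q$-linear form on $U/Z$. Since $s\mapsto s^q$ is $\FF_q$-linear,
\[
(c,s)\longmapsto\phi(w(c,s))
\]
is a cubic form on the four-dimensional $\FF_q$-space $\FF_q\times\FF_{q^3}$. It
therefore has a nontrivial zero. By (R3), $\phi$ vanishes on a $K$-conjugate of
$A/Z$, so $v$ is fixed by a conjugate of $A$.
\end{proof}

\begin{theor}\label{para}
The restrictions $V|_P$ and $V|_Q$ are reducible.
\end{theor}

\begin{proof}
By Lemma \ref{fix} and faithfulness, $0\neq V^A\subseteq V^Z\neq V$. The space
$V^Z$ is invariant under $P=N_G(Z)$, and $V^A$ is invariant under $Q=N_G(A)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
It is enough to treat maximal subgroups $H$. Lemmas \ref{count} and \ref{fix}
show that $\dim V>q^3(q^2-1)$. If $V|_H$ were irreducible, then $H$ would be
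conjugate to one of the four groups in Theorem \ref{red}. These are excluded by
Theorems \ref{g2}, \ref{sub} and \ref{para}.
\end{proof}

\begin{thebibliography}{MMT}

\bibitem[A]{A} M. Aschbacher, On the maximal subgroups of the finite classical
groups, \emph{Invent. Math.} \textbf{76} (1984), 469--514.

\bibitem[C]{C} R. W. Carter, \emph{Simple Groups of Lie Type}, Wiley, London,
1972.

\bibitem[Ch]{Ch} C. Chevalley, D\'emonstration d'une hypoth\`ese de M. Artin,
\emph{Abh. Math. Sem. Univ. Hamburg} \textbf{11} (1935), 73--75.

\bibitem[GS]{GS} W. T. Gan and G. Savin, Twisted composition algebras and Arthur
packets for triality $\mathrm{Spin}(8)$, arXiv:2106.06460.

\bibitem[H1]{H1} F. Himstedt, Character tables of parabolic subgroups of
Steinberg's triality groups, \emph{J. Algebra} \textbf{281} (2004), 774--822.

\bibitem[H2]{H2} F. Himstedt, Character tables of parabolic subgroups of
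Steinberg's triality groups $\tD(2^n)$, \emph{J. Algebra} \textbf{316} (2007),
254--283.

\bibitem[HNT]{HNT} F. Himstedt, H. N. Nguyen and P. H. Tiep, On the restriction
of cross characteristic representations of ${}^2F_4(q)$ to proper subgroups,
arXiv:0910.4758.

\bibitem[Ka]{Ka} D. Kazhdan, The minimal representation of $D_4$, in
\emph{Operator Algebras, Unitary Representations, Enveloping Algebras, and
Invariant Theory}, Progr. Math. \textbf{92}, Birkh\"auser, 1990, 125--158.

\bibitem[K]{K} P. B. Kleidman, The maximal subgroups of the Steinberg triality
groups $\tD(q)$ and of their automorphism groups, \emph{J. Algebra} \textbf{115}
(1988), 182--199.

\bibitem[KL]{KL} P. B. Kleidman and M. W. Liebeck, \emph{The Subgroup Structure
of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem[KT]{KT} A. S. Kleshchev and P. H. Tiep, Representations of the general
linear groups which are irreducible over subgroups, \emph{Amer. J. Math.}
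\textbf{132} (2010), 425--473.

\bibitem[LS]{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of
projective representations of the finite Chevalley groups, \emph{J. Algebra}
\textbf{32} (1974), 418--443.

\bibitem[MMT]{MMT} K. Magaard, G. Malle and P. H. Tiep, Irreducibility of tensor
squares, symmetric squares and alternating squares, \emph{Pacific J. Math.}
\textbf{202} (2002), 379--427.

\bibitem[N]{N} H. N. Nguyen, Irreducible restrictions of Brauer characters of the
Chevalley group $G_2(q)$ to its proper subgroups, \emph{J. Algebra} \textbf{320}
(2008), 1364--1390.

\bibitem[NT]{NT} H. N. Nguyen and P. H. Tiep, with an appendix by F. Himstedt,
Cross characteristic representations of $\tD(q)$ are reducible over proper
subgroups, \emph{J. Group Theory} \textbf{11} (2008), 657--668; arXiv:0910.4888.

\bibitem[St]{St} R. Steinberg, \emph{Lectures on Chevalley Groups}, Yale
University, 1968.

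\bibitem[T]{T} P. H. Tiep, Finite groups admitting grassmannian $4$-designs,
\emph{J. Algebra} \textbf{306} (2006), 227--243.

\end{thebibliography}

\end{document}
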